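\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[One test function]{Covering the central subspace with one test
function: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portier and Delyon showed that a single transformation $\psi$ of the response
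suffices to read the whole central subspace (CS) from the matrix
$\E[ZZ^T\psi(Y)]$. We give a short, self-contained proof of their theorem under
the original assumptions. Its only algebraic step is to differentiate a
polynomial identity, and this replaces the perturbation theory of matrices of
maximal rank. The proof also shows that generic coefficients work, and that no
more than $\dim(\mathrm{CS})$ members of the given total family are needed.
Separately, we construct a test function with a guaranteed spectral gap.

\medskip
\noindent\textbf{AMS subject classifications:} Primary 62G08; secondary 62H05,
15A63.

\noindent\textbf{Key words:} Sufficient dimension reduction; Central subspace;
Test function; Exhaustivity.
\end{abstract}

\maketitle

\section{Introduction}

A regression with many predictors becomes tractable when the response depends
on them through a few linear combinations only. Finding these combinations is
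the purpose of \textit{sufficient dimension reduction}. Consider a real response
$Y$ and a standardized predictor $Z\in\R^p$. A subspace with orthogonal
projection $P$ is a \textit{dimension reduction subspace} (DRS) if
$Y\indep Z\mid PZ$ [\citet{li1991}]. When one DRS is contained in all the others,
it is the \textit{central subspace} (CS) [\citet{cook1998}]. We write $E_c$ for
the CS, $d$ for its dimension, $P_c$ for its orthogonal projection, and
$Q_c=I-P_c$. Thus
\begin{equation}\label{drs}
Y\indep Z\mid P_cZ.
\end{equation}
The column space of a matrix $M$ is denoted by $\spann(M)$.

\textit{Sliced inverse regression} [\citet{li1991}] looks for $E_c$ in the first
moment of $Z$ given $Y$. \textit{Sliced average variance estimation}
[\citet{cook1991}] and \textit{directional regression} [\citet{li2007}] also use
the second moment. Such methods produce a subspace of $E_c$, and they are called
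\textit{exhaustive} when this subspace is $E_c$ itself. The last two combine
squares of conditional moment matrices, so that different values of $Y$ cannot
cancel one another. The \textit{order $2$ test function} method (TF2) of
\citet{pd2011,pd2013} relies instead on the linear average
\begin{equation*}
M_\psi=\E[ZZ^T\psi(Y)],
\end{equation*}
where cancellation can occur. The central result on TF2, Theorem~4.3 of
\citet{pd2011}, says that one function $\psi$ nevertheless recovers every
direction of $E_c$. This is the theorem proved here. (Our numbering and
comparisons refer to the 2011 text.)

The difficulty is to show that a linear space of singular symmetric matrices
has a common isotropic vector. \citet{pd2011}, following a statement of
\citet{draisma2006}, perturb a matrix of maximal rank. They control the
multiplicity of its zero eigenvalue through characteristic polynomials, and then
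pass to the limit in spectral projections given by contour integrals. The
shortest substitute that we know in the literature is the argument of
\citet{flanders1962} and \citet{fillmore1985}, written for symmetric matrices in
\citet[Theorem~1]{gow2015}. It also starts from a matrix of maximal rank, puts
it in block form, extracts a bordered minor from a pencil through it, and
computes one coefficient of that minor.

Our argument needs no matrix of maximal rank, no block form and no expansion of
a minor. We treat the coefficients of $\psi$ as indeterminates, take a null
vector, and apply the product rule. The ingredients are classical. Polynomial
null vectors go back to Kronecker's theory of singular pencils. Differentiating
an eigenvector equation is the Hellmann--Feynman device [\citet{feynman1939}],
and the same mechanism underlies Bertini's theorem on variable singular points
[see \citet{kleiman1997}], of which the matrix statement above is a special
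case. We use none of these results. Our contribution is to apply the device to
TF2, where it reduces the difficult step to two displayed lines.

Section~\ref{s2} gives the setting and the inclusion in the CS.
Section~\ref{s3} proves exhaustivity. These two sections contain the entire
proof. Section~\ref{s4} is a complement on how $\psi$ may be selected.

\section{Order 2 test functions and assumptions}\label{s2}

Throughout, $Z$ has a finite second moment and the CS exists. We take
$1\le d<p$: the definitions below require $d<p$, and for $d=0$ the inclusion
$E_\psi\subset E_c$ of Lemma~\ref{incl} already gives the theorem. The two
conditions on the predictor are those of \citet{pd2011}.

\begin{assumption}[Linearity condition]\label{lin}
$Q_c\E[Z|P_cZ]=0$ a.s.
\end{assumption}

\begin{assumption}[Diagonal conditional variance]\label{dcv}
There is a real random variable $\lambda$ such that
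$\var(Z|P_cZ)=\lambda Q_c$ a.s.
\end{assumption}

Test functions are taken in $L_1(\mu)$, where $\mu$ is the finite measure
$\E[\|Z\|^2|Y=y]\,P_Y(dy)$. The norm of $\psi$ in this space is
$\E[\|Z\|^2|\psi(Y)|]$. A family is \textit{total} if its linear span is dense.

\begin{definition}
For $\psi\in L_1(\mu)$, the $\psi$-space is
\begin{equation*}
E_\psi=\spann(M_\psi-\lambda_\psi^*I),\qquad\text{where}\quad
\lambda_\psi^*=\frac{\E[\|Q_cZ\|^2\psi(Y)]}{p-d}.
\end{equation*}
\end{definition}

Let the columns of $U\in\R^{p\times d}$ be an orthonormal basis of $E_c$, and
introduce the symmetric $d\times d$ matrices
\begin{equation*}
G=U^TZZ^TU-\frac{\|Q_cZ\|^2}{p-d}\,I_d,\qquad N_\psi=\E[G\psi(Y)].
\end{equation*}
The operator norm of $G$ is at most $\|Z\|^2$, so $\psi\mapsto N_\psi$ is linear
and continuous on $L_1(\mu)$. The next lemma is the routine half of the problem.
It is Theorem~3.4 of \citet{pd2011}, and we include its proof.

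\begin{lemma}\label{incl}
Under Assumptions \ref{lin} and \ref{dcv}, every $\psi\in L_1(\mu)$ satisfies
$M_\psi-\lambda_\psi^*I=UN_\psi U^T$. In particular $E_\psi\subset E_c$, with
equality if and only if $N_\psi$ is invertible.
\end{lemma}

\begin{proof}
By (\ref{drs}) and the two assumptions,
\begin{equation*}
\E[ZZ^TQ_c\,|\,P_cZ,Y]
=\var(Z|P_cZ)Q_c+\E[Z|P_cZ]\,\big(Q_c\E[Z|P_cZ]\big)^T=\lambda Q_c.
\end{equation*}
Multiplying by $\psi(Y)$ and integrating gives
$M_\psi Q_c=\E[\lambda\psi(Y)]\,Q_c$, and taking traces shows that
$\E[\lambda\psi(Y)]=\lambda_\psi^*$. Hence the symmetric matrix
$A=M_\psi-\lambda_\psi^*I$ satisfies $AQ_c=0$, so that
$A=P_cAP_c=U(U^TAU)U^T=UN_\psi U^T$.
\end{proof}

\begin{remark}
The existence of the CS is presupposed by the theorem, and we keep it as part of
the setting. It does not follow from the support condition in Corollary~2.3 of
\citet{pd2011}. Indeed, if $X$ is uniform on $[0,1]^2\cup[2,3]^2$ and $Y$
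indicates the square containing $X$, then both coordinate axes are DRS for $X$
but their intersection is not. This does not affect what follows, where
(\ref{drs}) is the only property of the CS that we use.
\end{remark}

\section{Recovering the whole central subspace}\label{s3}

Exhaustivity requires that no direction of $E_c$ has the same conditional second
moment as the directions of $E_c^\perp$. The following is Assumption~5 of
\citet{pd2011}.

\begin{assumption}\label{exh}
For every unit vector $\eta\in E_c$,
\begin{equation*}
\P\left(\E[(\eta^TZ)^2|Y]=
\E\left[\left.\frac{\|Q_cZ\|^2}{p-d}\right|Y\right]\right)<1.
\end{equation*}
\end{assumption}

Writing $\eta=Uv/\|v\|$, it says that $\E[v^TGv|Y]$ is not almost surely zero,
for any nonzero $v\in\R^d$.

\begin{theorem}[Portier and Delyon]\label{main}
Let $Z$ have a finite second moment, and let Assumptions \ref{lin}, \ref{dcv}
and \ref{exh} hold. For any total family $\Psi$ in $L_1(\mu)$, some finite
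linear combination $\psi$ of members of $\Psi$ satisfies $E_\psi=E_c$.
\end{theorem}

\begin{proof}
The matrices $N_\psi$, $\psi\in\Psi$, span a space of finite dimension. Choose
$\psi_1,\dots,\psi_H\in\Psi$ whose matrices $N_1,\dots,N_H$ span it, and set
$N(\alpha)=\sum_h\alpha_hN_h$. By Lemma~\ref{incl}, the function
$\sum_h\alpha_h\psi_h$ answers the question as soon as $\det N(\alpha)\ne0$.

Suppose that $\det N(\alpha)$ is the zero polynomial. Then $N(\alpha)$ has a
nonzero null vector over the field of rational functions
$\R(\alpha_1,\dots,\alpha_H)$. Clearing denominators, we get a nonzero vector of
polynomials $u(\alpha)$ with $N(\alpha)u(\alpha)=0$. Differentiation with
respect to $\alpha_h$ gives
\begin{equation*}
N_h\,u(\alpha)+N(\alpha)\,\partial_hu(\alpha)=0.
\end{equation*}
Multiply on the left by $u(\alpha)^T$. By symmetry $u(\alpha)^TN(\alpha)=0$, and
there remains
\begin{equation}\label{iso}
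u(\alpha)^TN_h\,u(\alpha)=0,\qquad h=1,\dots,H.
\end{equation}

Let $v\in\R^d$ be any nonzero value of $u$. By (\ref{iso}) and the choice of the
$N_h$, the continuous linear form $\psi\mapsto v^TN_\psi v=\E[v^TGv\,\psi(Y)]$
vanishes on $\Psi$, and therefore on $L_1(\mu)$. Applying it to indicators of
Borel sets, we find $\E[v^TGv|Y]=0$ a.s. This contradicts Assumption~\ref{exh}.
\end{proof}

The original statement also asks $\Psi$ to be countable, which the proof does
not need.

\section{Selecting the test function}\label{s4}

We keep the hypotheses of Theorem~\ref{main}, and describe two ways of choosing
$\psi$. Nothing in this section is needed for the theorem.

\subsection{Generic coefficients}
The proof above shows that the bad coefficients are the zeros of one nonzero
polynomial. This has the following consequences.

\begin{corollary}\label{generic}
Let $\psi_1,\dots,\psi_H$ be chosen as in the proof of Theorem~\ref{main}, and
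put $\psi=\sum_h\alpha_h\psi_h$. Then $E_\psi=E_c$ for Lebesgue-almost every
$\alpha\in\R^H$. The equality also holds for some $\alpha\in\{0,1,\dots,d\}^H$
with at most $d$ nonzero coordinates.
\end{corollary}

\begin{proof}
The polynomial $\det N(\alpha)$ is nonzero, so its zero set is negligible. It
has degree $d$. Select one of its monomials, and set to zero all the variables
absent from that monomial. What remains is a nonzero polynomial of degree $d$ in
$k\le d$ variables, and it cannot vanish on all of $\{0,\dots,d\}^k$.
\end{proof}

\subsection{A test function with a spectral gap}
The eigenvalues of $N_\psi$ are the differences between the eigenvalues of
$M_\psi$ on $E_c$ and $\lambda_\psi^*$, so one would like them to stay away from
zero. We obtain this by adapting the sign-flipping argument of \citet{bang1951};
see \citet{ball1991} for its use together with an extremal problem on orthogonal
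matrices.

Put $B(Y)=\E[G|Y]$ and $w(Y)=1+\E[\|Z\|^2|Y]$. For bounded functions, let
$\langle\phi,\psi\rangle=\E[\phi(Y)\psi(Y)w(Y)]$, with associated norm
$\|\cdot\|_w$. To a symmetric $d\times d$ matrix $S$ we attach the bounded
function $\psi_S=\tr(SB)/w$. It is linear in $S$, and for every bounded $\psi$,
\begin{equation}\label{dual}
\langle\psi_S,\psi\rangle=\tr(SN_\psi).
\end{equation}
By Assumption~\ref{exh} and the compactness of the unit sphere,
\begin{equation*}
\kappa=\min_{\|v\|=1}\|\psi_{vv^T}\|_w^2
=\min_{\|v\|=1}\E\left[\frac{(v^TB(Y)v)^2}{w(Y)}\right]>0.
\end{equation*}

\begin{proposition}\label{gap}
Let $S$ maximize $\|\psi_S\|_w$ over the compact set of symmetric orthogonal
$d\times d$ matrices, and let $\psi=\psi_S$. Then $|\psi(Y)|\le d$ a.s., and
every eigenvalue of $N_\psi$ has absolute value at least $\kappa$.
\end{proposition}

\begin{proof}
The bound on $\psi$ holds because $B(Y)$ has operator norm at most $w(Y)$. Write
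$N_\psi=\sum_k\ell_kv_kv_k^T$ with $(v_k)$ an orthonormal basis. Choose signs
$\varepsilon_k=\pm1$ with $\varepsilon_k\ell_k=|\ell_k|$, and set
$T=\sum_k\varepsilon_kv_kv_k^T$. By (\ref{dual}),
\begin{equation*}
\langle\psi_T,\psi\rangle=\sum_k|\ell_k|\ \ge\ \sum_k\ell_k\,v_k^TSv_k
=\|\psi\|_w^2 .
\end{equation*}
Since $\|\psi_T\|_w\le\|\psi\|_w$, this forces $\|\psi_T-\psi\|_w=0$. The matrix
$T-2\varepsilon_kv_kv_k^T$ is symmetric and orthogonal as well. Maximality and
(\ref{dual}) then give
\begin{equation*}
\|\psi\|_w^2\ \ge\ \|\psi-2\varepsilon_k\psi_{v_kv_k^T}\|_w^2
=\|\psi\|_w^2-4|\ell_k|+4\|\psi_{v_kv_k^T}\|_w^2,
\end{equation*}
whence $|\ell_k|\ge\kappa$.
\end{proof}

\section{Concluding remarks}

The exhaustivity of TF2 comes down to two elementary facts: a matrix with zero
determinant over a field has a nonzero null vector, and polynomials obey the
product rule. The assumptions on the predictor serve only for the inclusion
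$E_\psi\subset E_c$.

All our statements concern population quantities. The functions
$\psi_1,\dots,\psi_H$ of Corollary~\ref{generic} and the function of
Proposition~\ref{gap} depend on the unknown law of $(Z,Y)$. We make no claim
about their estimation, or about the asymptotic variance of the resulting
estimators.

\end{document}
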